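\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\SW}{\textup{\textsc{Sw}}}
\newcommand{\OPT}{\textup{\textsc{Opt}}}
\newcommand{\OPTX}{\textup{\textsc{Opt}}^{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fee}{\varphi}

\title{The Complexity of Optimal Anonymous Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal contracts with $n$ agents whose individual successes she observes. An \emph{anonymous contract} pays all successful agents the same amount, which may depend on how many succeeded. Under limited liability, the best known algorithm for designing such a contract offers a flat payment, and it can lose a factor of $n$ against the optimal anonymous contract.

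We give a polynomial-time $O(\log n)$-approximation, with no assumption on costs or success probabilities, and we prove that exact optimization is NP-hard. Our contract never pays more than twice the reward for a success. Its guarantee holds even against a principal who may exclude agents at will. For each of these two features, the logarithmic factor is optimal regardless of running time. The proof represents a contract as a polynomial in the agents' odds of success, and shows that limited liability acts as a knapsack constraint on the roots.

Without limited liability, we compute an optimal anonymous contract exactly in polynomial time. However, the gains from non-flat payments depend on the principal selecting the equilibrium. There are instances on which an anonymous contract extracts the full welfare, yet every anonymous contract, even one with negative payments, has an equilibrium that yields only an $O(1/n)$ fraction of it. This bound is tight.
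\end{abstract}

\section{Introduction}

Contract design asks how to pay for effort that cannot be observed. We consider a multi-agent setting with individual outcomes \cite{CMG23}. Each of $n$ agents either shirks or works. If agent $i$ works, he incurs a cost $c_i$ and succeeds with probability $q_i$. Each success is worth $1$ to the principal. With personalized payments she obtains the entire welfare, but she then pays different amounts for identical results.

Br\"ustle, D\"utting, Leonardi, Ponitka and Russo \cite{BDLPR26} introduced \emph{anonymous contracts} to rule this out. Such a contract is a vector $\bw=(w_1,\dots,w_n)$, and each successful agent receives $w_j$ when exactly $j$ agents succeed. \emph{Limited liability} means $\bw\ge0$. They formulate the principal's problem of choosing $\bw\ge 0$ and a pure Nash equilibrium to maximize her utility. They show that its value can be an $O(1/n)$ fraction of the welfare, and that \emph{uniform} contracts, with $w_1=\dots=w_n$, always obtain a $1/n$ fraction.

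These results determine the worst-case cost of anonymity. They leave open what a principal who must be anonymous should do on a given instance, and a uniform contract can be a poor choice. For example, let $q_i=\eps^i$ and $c_i=q_i-s$, where $s=\prod_k q_k$. No uniform contract earns more than $s/(1-\eps)$. Under $\bw=(1,\dots,1,0)$, it is an equilibrium for everyone to work, and the principal earns the full welfare $ns$.

\subsection{Our Contributions and Techniques}

We study how well the principal's problem can be solved in polynomial time, and how much its solution relies on equilibrium selection. Let $\OPT$ denote its value under limited liability.

\paragraph{Structural Insights.}
Call the expected reward that an agent generates, minus his expected payment, his \emph{fee}. In Section~\ref{sec:structure} we show that, when success probabilities are small, every polynomial $p$ with $p(0)=0$ and small coefficients defines a limited-liability contract. A worker with odds $y=q/(1-q)$ has fee $p(y)$, and the slope $p'(0)$ decides who stays out. In the other direction, we recover the payments from the fees by interpolation. This yields a necessary condition for limited liability for each set of workers with distinct odds.

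\paragraph{Results With Limited Liability.}
We first rule out an exact solution.

\medskip\noindent\textbf{Theorem (Hardness, Theorem~\ref{thm:hard}).} Computing $\OPT$ is NP-hard.
\medskip

Natural restrictions of the contract space are also costly. Uniform contracts lose a factor of $n$. Contracts that never pay more for a success than it is worth lose $\Omega(\sqrt n)$ (Proposition~\ref{prop:sqrt}). Our main result improves the approximation ratio from linear to logarithmic.

\medskip\noindent\textbf{Theorem (Logarithmic Approximation, Theorem~\ref{thm:main}).} One can compute in polynomial time a contract $\bw\in[0,2]^n$ and a pure Nash equilibrium of it with principal's utility $\Omega(\OPT/\log n)$. The same holds against the larger benchmark $\OPTX$, in which the principal may exclude any agents she wishes.
\medskip

This statement is tight in two ways (Proposition~\ref{prop:tight}). The ratio $\OPTX/\OPT$ can be $\Omega(\log n)$, and any constant cap on payments can cost $\Omega(\log n)$ against $\OPT$. So the right to exclude agents, and the right to pay more than twice the reward, are each worth $\Theta(\log n)$ in the worst case. We leave open whether larger payments allow a constant-factor approximation of $\OPT$ itself.

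The proof has three steps. First, we extract from any contract a set of roots whose product is not too small and whose polynomial nearly vanishes at the odds of the profitable agents. Second, we turn such roots back into a contract and an exact equilibrium, including the agents who cannot be kept out. Third, we search for roots by dynamic programming in a tree metric. The tree distorts each distance by a constant factor, so it may distort the polynomial by a factor exponential in its degree. We absorb this error by repeating roots and discarding a random set of scales.

\paragraph{Results Without Limited Liability.}
When payments may be negative, the principal's problem has an exact polynomial-time solution (Proposition~\ref{prop:noLL}). In this setting, \cite{BDLPR26} show that the best equilibrium is within $O(\log n)$ of the welfare, and attains it if the $q_i$ are distinct. They also point out that a particular contract may have very different equilibria. We show that no choice of contract removes this risk.

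\medskip\noindent\textbf{Theorem (Worst Equilibria, Theorem~\ref{thm:robust}).} There are instances with distinct $q_i$ on which $\OPT$ equals the welfare, but every $\bw\in\R^n$ has a pure Nash equilibrium that yields at most a $(2+o(1))/n$ fraction of it.
\medskip

Hence no guarantee like that of Theorem~\ref{thm:main} can hold in every equilibrium. If the worst equilibrium is played, the welfare guarantee of uniform contracts is optimal up to a factor of about two, even among contracts with unlimited liability.

\subsection{Related Work}

See \cite{DFT24} for a survey of algorithmic contract theory.

\paragraph{Multi-Agent Contracts with Individual Outcomes.}
Castiglioni, Marchesi and Gatti \cite{CMG23} study personalized contracts, where the difficulty comes from non-additive rewards. Our model and optimization problem are those of \cite{BDLPR26}. Their Theorem~4.3 shows that uniform contracts approximate the welfare within $\min\{n,1+\ln(Qn)\}$, where $Q=\max_iq_i/\min_iq_i$. To our knowledge this was also the best approximation of $\OPT$, and no hardness result was known. Their proof of full extraction without limited liability uses Lagrange interpolation. Our Lemma~\ref{lem:invert} and Proposition~\ref{prop:noLL} build on that idea, and our examples adapt their geometric and equal-cost instances.

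\paragraph{Multi-Agent Contracts with Joint Outcomes.}
When only a team outcome is observed, the approximability of optimal contracts is studied in \cite{DEFK23,FSS26}. Equal-pay constraints in that model are studied in \cite{FGPS26,DLS26}. There the principal chooses whom to hire, as she does in our benchmark $\OPTX$.

\paragraph{Discrimination under Symmetric Rules.}
Deb and Pai \cite{DP17} show that symmetric auctions can implement discriminatory outcomes, and that ex-post individual rationality restricts this power. Anonymous contracts discriminate through the same channel: different agents face different distributions of the others' outcomes. Winter \cite{Win04} shows, in a team model, that inducing effort in every equilibrium at least cost may require unequal rewards.

\paragraph{Tools.}
We use Fekete's idea of maximizing a Vandermonde product \cite{Fek23}, the standard shift of a dyadic grid by one third (see, e.g., \cite{Cha98}), and the encoding of exact cover as a subset product \cite{GJ79}. Section~\ref{sec:noLL} uses Rosenthal's potential \cite{Ros73} in expectation, as is done for congestion games with random participation \cite{CSSS19}.

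\section{Model and Preliminaries}

There are $n\ge2$ agents. Agent $i$ has success probability $q_i\in(0,1]$ and cost $c_i\ge0$, given as rationals in binary. (Agents with $q_i=0$ can be left idle and ignored.) Outcomes are independent, and an agent who shirks fails at no cost. The \emph{surplus} of agent $i$ is $s_i=q_i-c_i$. If $q_i<1$, his \emph{odds} are $y_i=q_i/(1-q_i)$. We write $S+i$ and $S-i$ for adding and removing an element, $x^+$ for $\max\{x,0\}$, and $\log$ for $\log_2$.

\subsection{Contracts and Utilities}

Given $\bw\in\R^n$, let $v_j=1-w_j$ be the amount that the principal keeps per success. Limited liability says that $v_j\le1$ for all $j$. Let $N_S$ be the number of successes when the set $S$ works. For every agent $i$, inside or outside $S$, define the \emph{fee}
\[
\fee_i(S)=q_i\cdot\E\big[v_{1+N_{S-i}}\big].
\]
Agent $i$ gets $s_i-\fee_i(S)$ from working and $0$ from shirking. The principal gets $u_p(S,\bw)=\sum_{i\in S}\fee_i(S)$. The set $S$ is a pure Nash equilibrium, or simply an \emph{equilibrium}, if
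\begin{align}
\fee_i(S)&\le s_i\quad\text{for all }i\in S,\label{eq:in}\\
\fee_i(S)&\ge s_i\quad\text{for all }i\notin S.\label{eq:out}
\end{align}

\subsection{Benchmarks}

The welfare is $\SW=\sum_is_i^+$. The value $\OPT$ is the maximum of $u_p(S,\bw)$ over $S$ and $\bw\ge0$, subject to \eqref{eq:in} and \eqref{eq:out}. The value $\OPTX$ is the same maximum subject only to \eqref{eq:in}. Let $U$ be the best equilibrium utility of a uniform contract. Then $U\le\OPT\le\OPTX\le\SW$.

The benchmark $\OPTX$ also dominates symmetric contracts that make nonnegative payments to agents who fail. Indeed, deleting those payments saves money and weakly strengthens each worker's incentive to work.

We assume that some $s_i$ is positive, as otherwise all benchmarks are zero. One computes $U$ by trying each payment $c_i/q_i\le 1$. The next lemma is implicit in the proof of \cite[Theorem~4.3]{BDLPR26}.

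\begin{lemma}\label{lem:uniform}
Every agent has $s_i\le U$. If the agents of a nonempty set $A$ have positive surpluses and success probabilities within a factor $Q$ of each other, then
\[
\sum_{i\in A}s_i\le(1+\ln(Qn))\,U\qquad\text{and}\qquad |A|\min_{i\in A}s_i\le QU.
\]
\end{lemma}
\begin{proof}
Number the agents of $A$ by nondecreasing $c_i/q_i$. The uniform payment $c_k/q_k$ has an equilibrium in which the first $k$ of them work, so $U\ge s_k(q_1+\dots+q_k)/q_k$. Taking $k=|A|$ gives the last claim, and a singleton $A$ gives the first. The middle claim follows from $\sum_kq_k/(q_1+\dots+q_k)\le1+\ln(\sum_kq_k/q_1)$.
\end{proof}

\section{Structural Insights on Fees}\label{sec:structure}

This section relates payments to fees in both directions.

\subsection{From Polynomials to Contracts}

\begin{lemma}\label{lem:realize}
Suppose $\sum_{i\in S}q_i\le1/4$. Let $p$ be a polynomial with $p(0)=0$ and rational coefficients in $[-1/2,1/2]$. One can compute in polynomial time a contract $\bw\in[0,2]^n$ with
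\[
\fee_i(S)=p(y_i)\quad(i\in S),\qquad\fee_i(S)=q_i\,p'(0)\quad(i\notin S).
\]
\end{lemma}
\begin{proof}
Write $p(y)=\sum_{m=1}^d(-1)^{m-1}\beta_my^m$. Pad vectors in $\R^d$ with zeros, and let $D$ be the shift $(Dx)_m=x_{m+1}$. Since $\|((1-q)I+qD)x\|_\infty\ge(1-2q)\|x\|_\infty$ and $\prod_{i\in S}(1-2q_i)\ge1/2$, the linear system
\[
\prod_{i\in S}\big((1-q_i)I+q_iD\big)\,\bv=\boldsymbol\beta
\]
has a unique solution, and $\|\bv\|_\infty\le2\|\boldsymbol\beta\|_\infty\le1$. Put $w_j=1-v_j$ for $j\in[n]$.

The system says that $\E[v_{m+N_S}]=\beta_m$ for all $m\ge1$. The case $m=1$ gives the claim for $i\notin S$. For $i\in S$, let $g_m=\E[v_{m+N_{S-i}}]$, so that $\beta_m=(1-q_i)g_m+q_ig_{m+1}$. As $(1-q_i)y_i=q_i$, we get the telescoping sum
\[
p(y_i)=q_i\sum_{m=1}^d\big((-y_i)^{m-1}g_m-(-y_i)^mg_{m+1}\big)=q_ig_1=\fee_i(S).\qedhere
\]
\end{proof}

\subsection{From Fees to Payments}

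\begin{lemma}\label{lem:invert}
Let $T\subseteq S$ be a nonempty set of agents with distinct probabilities below $1$, and let $t_i=1/y_i$. For every contract and every $1\le j\le|T|$,
\begin{equation}\label{eq:invert}
\E\big[v_{j+N_{S\setminus T}}\big]\prod_{i\in T}q_i=\sum_{i\in T}\fee_i(S)\,\frac{(-t_i)^{j-1}}{\prod_{k\in T-i}(t_k-t_i)}.
\end{equation}
In particular, limited liability implies
\begin{equation}\label{eq:LL}
\sum_{i\in T}\frac{\fee_i(S)}{\prod_{k\in T-i}(1-y_i/y_k)}\le\prod_{i\in T}q_i.
\end{equation}
\end{lemma}
\begin{proof}
Define a linear functional on polynomials of degree below $|T|$ by $L(z^{j-1})=\E[v_{j+N_{S\setminus T}}]$. By independence, for $i\in T$,
\[
\fee_i(S)=q_i\,L\Big(\prod_{k\in T-i}(1-q_k+q_kz)\Big)=\Big(\prod_{k\in T}q_k\Big)L\Big(\prod_{k\in T-i}(z+t_k)\Big).
\]
Interpolation at the nodes $-t_i$ gives $z^{j-1}=\sum_{i\in T}(-t_i)^{j-1}\prod_{k\in T-i}\frac{z+t_k}{t_k-t_i}$. Applying $L$ proves \eqref{eq:invert}. For \eqref{eq:LL}, take $j=|T|$ and use that every entry of $\bv$ is at most $1$.
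\end{proof}

\section{Optimal Contracts With Limited Liability}\label{sec:LL}

We first give the lower bounds, and then the approximation algorithm.

\subsection{Lower Bounds}

\begin{theorem}[Hardness]\label{thm:hard}
Computing $\OPT$ is NP-hard, even when the success probabilities are distinct.
\end{theorem}
\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets} \cite{GJ79}, with $m$ distinct triples. Label the elements by the first primes, and let $G$ be the product of all labels. Let $b_i$ be the product of the labels in triple $i$. The $b_i$ are distinct integers in $[2,G]$. An exact cover exists if and only if $b(J):=\prod_{i\in J}b_i$ equals $G$ for some $J\subseteq[m]$.

Put $\gamma=1/(8mG^2)$, $\eta=\gamma/(8G)$ and $M=8mG^m/\eta$. Compute rationals $\lambda_i>0$ with $|\lambda_i-\gamma\ln b_i|\le\eta/m$, and note that $\sum_i\lambda_i\le1/(4G)$. The agents are $0,\dots,m$, with
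\[
q_0=1/M,\quad s_0=1/(MG),\qquad q_i=1/b_i,\quad s_i=\lambda_is_0\quad(i\in[m]).
\]
All costs are nonnegative, all numbers have polynomial length, and $\SW\le2s_0$.

Consider $S=J+0$, where $J\subseteq[m]$ and $|J|=k$, and apply \eqref{eq:invert} with $T=S$. Here $t_i=b_i-1$ and $t_0=M-1$. For $i\in J$, the coefficient of $\fee_i(S)$ has absolute value at most $2G^m/M$. For $j=k+1$, the coefficient of $\fee_0(S)$ is $\prod_{i\in J}\frac{M-1}{M-b_i}\in[1,1+2mG/M]$. For $j\le k$, its absolute value is at most $2/(M-1)\le 2mG/M$. Now divide \eqref{eq:invert} by $s_0$. If all workers' fees lie in $[-2s_0,2s_0]$, we obtain
\begin{equation}\label{eq:hard}
\Big|\frac{G}{b(J)}v_j\Big|\le\eta\quad(j\le k),\qquad\Big|\frac{G}{b(J)}v_{k+1}-\frac{\fee_0(S)}{s_0}\Big|\le\eta.
\end{equation}

Suppose $b(J)=G$. By \eqref{eq:invert}, the linear map from $(v_1,\dots,v_{k+1})$ to the workers' fees is injective, hence bijective. Choose these entries so that $\fee_0(S)=(1-\eta)s_0$ and $\fee_i(S)=s_i$ for $i\in J$. Set $v_j=1$ for $j>k+1$. By \eqref{eq:hard}, $|v_j|\le\eta$ for $j\le k$ and $v_{k+1}\in[1-2\eta,1]$, so limited liability holds. Since $\Pr[N_S\ge k]\ge1/G$, each $i\notin S$ has
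\[
\fee_i(S)/q_i\ge(1-2\eta)/G-\eta\ge1/M\ge s_i/q_i.
\]
Thus $S$ is an equilibrium, and $\OPT\ge s_0(1+\gamma\ln G-2\eta)$.

Suppose there is no exact cover. Take $\bw\ge0$ and an equilibrium $S$ with $u_p>0$. If $0\notin S$, then $u_p<s_0$. Otherwise write $S=J+0$. The workers' fees lie in $[-\SW,s_0]$, so \eqref{eq:hard} applies. If $b(J)\ge G+1$, then
\[
u_p/s_0\le G/(G+1)+\eta+1/(4G)<1.
\]
If $b(J)\le G-1$, then $u_p/s_0\le1+\gamma\ln(G-1)+\eta\le1+\gamma\ln G-7\eta$. As $\gamma\ln G>7\eta$, we conclude that $\OPT\le s_0(1+\gamma\ln G-7\eta)$. A rational threshold between the two cases is computable in polynomial time.
\end{proof}

The next two bounds hold regardless of running time. Their proofs are in Appendix~\ref{app}. Let $h_n=\sum_{i\le n}1/i$.

\begin{proposition}\label{prop:sqrt}
For every square $n$, there is an instance on which every equilibrium of every $\bw\in[0,1]^n$ yields at most $4\,\OPT/\sqrt n$.
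\end{proposition}

\begin{proposition}\label{prop:tight}
Let $n\ge2$ and $b\ge1$.
\begin{enumerate}
\item[(a)] There is an instance with $\OPTX\ge(h_{n-1}/3)\,\OPT$.
\item[(b)] There is an instance on which every equilibrium of every $\bw\in[0,b]^n$ yields at most $(b+2)\,\OPT/h_n$.
\end{enumerate}
\end{proposition}

\subsection{A Logarithmic Approximation}

\begin{theorem}[Main Result]\label{thm:main}
There is a deterministic polynomial-time algorithm that, on every instance, outputs a contract $\bw\in[0,2]^n$ and an equilibrium $S$ of $\bw$ with
\[
\OPT\le\OPTX\le O(\log n)\cdot u_p(S,\bw).
\]
\end{theorem}

We make no attempt to optimize the constant. In this subsection we reduce the theorem to a problem of placing roots, which Section~\ref{sec:proof} solves. For a finite multiset $R$ of positive numbers, write
\[
B_R(y)=\prod_{r\in R}(1-y/r),\qquad\Pi_R=\prod_{r\in R}r.
\]
The first lemma extracts roots from an arbitrary contract.

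\begin{lemma}[From Contracts to Roots]\label{lem:roots}
Let $S$ and $\bw\ge0$ satisfy \eqref{eq:in}. Then there is a set $A$ of agents with
\[
u_p(S,\bw)\le\sum_{i\in A}s_i+O(\log n)\,U.
\]
Moreover, if $A\neq\emptyset$, there are an agent $i_0$ with $q_{i_0}\le 1/(4n)$ and a set $R\subseteq\{y_i:i\in A\}$ such that, for $a=8n^2y_{i_0}$:
\begin{enumerate}
\item[(i)] $2na\le q_i\le1/(4n)$ and $s_i\ge U/n$ for all $i\in A$;
\item[(ii)] $1/\Pi_R\le a/(2U)$;
\item[(iii)] $y_i|B_R(y_i)|\le a/2$ for all $i\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_0=\{i\in S:\fee_i(S)\ge U/n,\ q_i\le1/(4n)\}$. Workers with fee below $U/n$ contribute at most $U$. The other workers outside $A_0$ have probabilities in $(1/(4n),1]$, so they contribute $O(\log n)U$ by \eqref{eq:in} and Lemma~\ref{lem:uniform}. If $A_0=\emptyset$, take $A=\emptyset$. Otherwise let $i_0\in A_0$ have the least odds $y_0:=y_{i_0}$, and let $A=\{i\in A_0:q_i\ge2na\}$. The probabilities in $A_0\setminus A$ lie in $[q_{i_0},32n^3q_{i_0}]$, so these agents also contribute $O(\log n)U$. This proves the bound on $u_p$ and (i).

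Let $Y=\{y_i:i\in A\}$. Call $T\subseteq Y$ \emph{flat} if $y|B_T(y)|\le a/2$ for all $y\in Y$. Call it \emph{spread} if $r|B_{T-r}(r)|>a/2$ for all $r\in T$. We need a flat set that satisfies (ii).

We first show that every spread set $T$ satisfies (ii). Apply \eqref{eq:LL} to $i_0$ together with one agent of $A$ for each value in $T$. The term of $i_0$ is at least $U/n$, since $0<B_T(y_0)\le1$. Each $r\in T$ is at least $2y_0$, and fees in $A$ lie in $[0,U]$. So the term of $r$ has absolute value at most
\[
\frac{U}{(r/(2y_0))\,|B_{T-r}(r)|}\le\frac{4Uy_0}{a}=\frac{U}{2n^2}.
\]
The right side of \eqref{eq:LL} is at most $y_0\Pi_T$. Hence $y_0\Pi_T\ge U/(2n)$, that is, $1/\Pi_T\le a/(4nU)$.

Now define $V(T)=\Pi_T\prod_{r,r'\in T,\ r<r'}(r'-r)$. For $y\notin T$,
\begin{equation}\label{eq:V}
V(T+y)=V(T)\cdot\Pi_T\cdot y|B_T(y)|.
\end{equation}
Let $T_d$ maximize $V$ among the $d$-element subsets of $Y$. Take the largest $d$ for which $T_d$ is spread; it exists because $T_0=\emptyset$ is spread. If $T_d$ is flat, put $R=T_d$.

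Otherwise $d<|Y|$, and \eqref{eq:V} gives $V(T_{d+1})>V(T_d)\Pi_{T_d}\,a/2$. Since $T_{d+1}$ is not spread, we can write $T_{d+1}=R+r$ with $|R|=d$ and $r|B_R(r)|\le a/2$. By \eqref{eq:V} and the maximality of $V(T_{d+1})$, the point $r$ maximizes $y|B_R(y)|$ over $Y$. So $R$ is flat. Moreover,
\[
V(T_d)\,\Pi_{T_d}\,a/2<V(T_{d+1})\le V(R)\,\Pi_R\,a/2\le V(T_d)\,\Pi_R\,a/2.
\]
Thus $\Pi_R>\Pi_{T_d}$, and $R$ inherits (ii) from $T_d$.
\end{proof}

The second lemma is a near converse. Given $a>0$ and a fee level $\tau\in[U/n,U]$, call agent $i$ \emph{eligible} if $2na\le q_i\le1/(4n)$ and $s_i\ge\tau$.

\begin{lemma}[From Roots to Equilibria]\label{lem:equilibrium}
Let $P$ be a nonempty multiset of odds of eligible agents with $\prod_{r\in P}(2/r)\le a/(2U)$. Let $A$ be a set of eligible agents with $y_i|B_P(y_i)|\le a/2$ for all $i\in A$. One can compute in polynomial time a contract $\bw\in[0,2]^n$ and an equilibrium $S$ with $u_p(S,\bw)\ge\tau|A|/4$.
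\end{lemma}
\begin{proof}
An eligible agent exists, so $2na\le1/(4n)$. Define
\[
p(y)=\frac\tau2\Big(1-(1-y/a)B_P(y)\Big).
\]
Then $p(0)=0$. Every coefficient of $p$ has absolute value at most $\frac\tau2\cdot\frac2a\prod_{r\in P}\frac2r\le\frac12$. Also,
\[
p'(0)=\frac\tau2\Big(\frac1a+\sum_{r\in P}\frac1r\Big)\ge\frac{U}{2na}.
\]
Let $A'=\{i:q_ip'(0)<s_i\}$ be the agents whom this slope fails to deter. Since $s_i\le U$, each of them has $q_i<2na$. So $S=A\cup A'$ satisfies $\sum_{i\in S}q_i\le1/4$, and we take $\bw$ from Lemma~\ref{lem:realize}. Condition \eqref{eq:out} holds by the definition of $A'$.

For $i\in A$ we have $|1-y_i/a|\le y_i/a$, and hence $\tau/4\le p(y_i)\le3\tau/4\le s_i$.

It remains to show $0\le p(y_i)\le s_i$ for $i\in A'$. Here $y=y_i$ is smaller than every element of $P$. So $0<B_P(y)\le1$, which gives $p(y)\ge0$. Fix one root $r_1\in P$, let $P'$ consist of the others, and put $\psi=(1-y/a)(1-y/r_1)$. Then $\psi\le1-y/r_1\le1-y$. Since $a+r_1\le1$,
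\[
1-\psi=\frac ya+\frac y{r_1}-\frac{y^2}{ar_1}\le y(1-y)\Big(\frac1a+\frac1{r_1}\Big).
\]
Also $0\le1-B_{P'}(y)\le\sum_{r\in P'}y/r$. Combining these bounds with $y(1-y)\le y/(1+y)=q_i$ gives
\[
p(y)=\frac\tau2\Big(1-\psi+\psi\,(1-B_{P'}(y))\Big)\le y(1-y)\,p'(0)\le q_i\,p'(0)<s_i.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We replace the search for roots by a discrete problem. Lemma~\ref{lem:dp} solves that problem exactly, and Lemma~\ref{lem:round} shows that little is lost. Fix $a$ and $\tau$ such that some agent is eligible and $W:=\lfloor\log(a/(2U))\rfloor\ge0$.

\paragraph{Notation.}
Let $\theta=2/3$. For $\ell\ge1$, \emph{band} $\ell$ is the interval $[\theta^\ell,\theta^{\ell-1})$. Let $\ell(y)$ be the band of $y\in(0,1)$; smaller numbers have larger indices. The odds $y$ of an eligible agent lie in $[4a,1/7]$, so $\ell(y)<\ell(a)$. The position of $y$ in its band is $x(y)=2(y\theta^{-\ell(y)}-1)\in[0,1)$. For $y$ and $r$ in the same band,
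\begin{equation}\label{eq:pos}
\tfrac13|x(y)-x(r)|\le|1-y/r|\le\tfrac12|x(y)-x(r)|.
\end{equation}

Let $H=\ell(a)+W+2$. Each shift $\sigma\in\{0,1/3\}$ defines a tree of \emph{cells} in each band. The cell of depth $0$ is the whole band. For $1\le j<H$, the cells of depth $j$ are the level sets of $\lfloor2^j(x(y)+\sigma)\rfloor$. Each cell has at most three children. For $y$ and $r$ in the same band, let $\kappa_\sigma(y,r)\in\{1,\dots,H\}$ be the number of cells containing both. Put $\kappa^*=\max_\sigma\kappa_\sigma$. Then
\begin{equation}\label{eq:kappa}
|1-y/r|\le2^{-\kappa_\sigma(y,r)},\qquad\text{and}\qquad\log\frac1{|1-y/r|}\le5\kappa^*(y,r)\quad\text{if }\kappa^*(y,r)<H.
\end{equation}
The first bound follows from \eqref{eq:pos}. For the second, let $j=\kappa^*(y,r)$. Both trees separate $y$ from $r$ at depth $j$. The grids $2^{-j}\Z$ and $2^{-j}\Z-1/3$ are at distance $2^{-j}/3$, so $|x(y)-x(r)|\ge2^{-j}/3$. Thus $|1-y/r|\ge2^{-j}/9\ge2^{-5j}$.

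The \emph{cost} of a multiset $P$ is $\sum_{r\in P}(\ell(r)+1)$. A \emph{plan} is a multiset of odds of eligible agents with cost at most $W$. Its \emph{load} on band $\ell$ is
\[
\Lambda_\ell(P)=\ell(a)-\ell+2+\sum_{r\in P:\ \ell(r)>\ell}(\ell(r)-\ell+1)\ \le\ H.
\]
The plan \emph{covers} an eligible agent $i$ of band $\ell=\ell(y_i)$, under shift $\sigma$, if
\[
\sum_{r\in P:\ \ell(r)=\ell}\kappa_\sigma(y_i,r)\ge\Lambda_\ell(P).
\]
Let $\nu(a,\tau)$ be the largest number of agents covered by one plan under one shift.

\begin{lemma}\label{lem:dp}
One can compute a contract in $[0,2]^n$ and an equilibrium with utility at least $\tau\,\nu(a,\tau)/4$, in time polynomial in the lengths of the instance, $a$ and $\tau$.
\end{lemma}
\begin{proof}
We first find an optimal plan for each shift. Both $W$ and $H$ are polynomially bounded. We keep only the at most $nH$ cells that contain the odds of an eligible agent. The sum $\sum_r\kappa_\sigma(y,r)$ equals the sum, over the cells containing $y$, of the number of roots in the cell.

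For a cell $X$ and integers $0\le d\le W$ and $0\le e\le H$, consider placing $d$ roots at eligible odds in $X$. Let $M(X,d,e)$ be the largest number of eligible agents in $X$ for whom the latter sum, restricted to $X$ and its descendants, is at least $e$. At depth $H-1$, this is the number of eligible agents in $X$ if $d\ge e$, and zero otherwise. At other depths,
\[
M(X,d,e)=\max\Big\{\sum_{X'}M\big(X',d_{X'},(e-d)^+\big):\sum_{X'}d_{X'}=d\Big\},
\]
where $X'$ ranges over the children of $X$.

Next process the bands in decreasing order of index. The state consists of the number $d_0\le W$ and the cost $z\le W$ of the roots placed so far. It determines the load on the current band $\ell$, namely $e=\ell(a)-\ell+2+z-\ell d_0$. Placing $d$ roots in this band covers $M(\text{band }\ell,d,e)$ agents and leads to the state $(d_0+d,\ z+d(\ell+1))$. This dynamic program finds an optimal plan $P$.

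If $\nu(a,\tau)=0$, output an optimal uniform contract. Otherwise $P\ne\emptyset$, and we check the hypotheses of Lemma~\ref{lem:equilibrium} for the covered agents. As $2/r\le2^{\ell(r)+1}$, we have $\prod_{r\in P}(2/r)\le2^W\le a/(2U)$. Let $y$ be the odds of a covered agent in band $\ell$. Then $y/a\le2^{\ell(a)-\ell+1}$. The factor $|1-y/r|$ is at most $1$ if $\ell(r)<\ell$, at most $2^{-\kappa_\sigma(y,r)}$ if $\ell(r)=\ell$, and at most $y/r\le2^{\ell(r)-\ell+1}$ if $\ell(r)>\ell$. Multiplying these bounds gives $(y/a)|B_P(y)|\le1/2$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $R\subset(0,1/7]$ be a finite set with $1/\Pi_R\le a/(2U)$. Let $A$ be a set of eligible agents with $y_i|B_R(y_i)|\le a/2$ for all $i\in A$. Then $\tau|A|=O(\tau\,\nu(a,\tau)+U)$.
\end{lemma}
\begin{proof}
Assume $A\ne\emptyset$. Then $R\ne\emptyset$, since $y_i\ge4a$, so $W_R:=\log(1/\Pi_R)>0$. Costs are integers, so a cost of at most $W_R$ is at most $W$. Let $Y_\ell$ be the set of odds of agents of $A$ in band $\ell$. We consider only bands with $Y_\ell\ne\emptyset$, and define
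\[
\mu_\ell=\sum_{r\in R}\theta^{|\ell(r)-\ell|},\qquad\Gamma_\ell=\mu_\ell+\sum_{r\in R}(\ell(r)-\ell)^+.
\]

\emph{Step 1: moving roots into a band.}
For each $r\in R$ with $|\ell(r)-\ell|\le1$, let $r'$ be a nearest point of $Y_\ell$. These points form a multiset $R_\ell$ of size at most $\frac32\mu_\ell$. Fix $y\in Y_\ell$ and $r\in R$, and let $\Delta=\ell(r)-\ell$.
\begin{itemize}
\item If $|\Delta|\le1$, then $|y-r'|\le2|y-r|$ and $r/r'\le9/4$. So $\log|1-y/r|\ge\log|1-y/r'|-3$.
\item If $\Delta\le-2$, then $y/r\le\theta^{|\Delta|-1}\le2/3$. So $\log|1-y/r|\ge-3\theta^{|\Delta|-1}$.
\item If $\Delta\ge2$, then $y/r\ge\theta^{1-\Delta}\ge3/2$. So $\log|1-y/r|\ge\log(y/(3r))\ge\Delta/2-3$.
\end{itemize}
In their respective ranges, the quantities $-3$, $-3\theta^{|\Delta|-1}$ and $\Delta/2-3$ are all at least $\Delta^+/4-400\theta^{|\Delta|}$. For the third, use $400\theta^{11}>3$ when $\Delta\le11$. Summing over $r$ gives
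\[
-1-\log(y/a)\ \ge\ \log|B_R(y)|\ \ge\ \frac{\Gamma_\ell-\mu_\ell}4-400\mu_\ell+\sum_{r'\in R_\ell}\log|1-y/r'|,
\]
where $\log0=-\infty$. Since $\log(y/a)\ge(\ell(a)-\ell-1)/2\ge0$, we have $3\le\Lambda_\ell(\emptyset)\le4+4\log(y/a)$. Therefore
\begin{equation}\label{eq:local}
\Lambda_\ell(\emptyset)+\Gamma_\ell\le1601\mu_\ell+4\sum_{r'\in R_\ell}\log\frac1{|1-y/r'|}.
\end{equation}
We also have $1601\mu_\ell\ge3$. This follows from \eqref{eq:local} if $R_\ell$ is empty, and from $\mu_\ell\ge2/3$ otherwise.

\emph{Step 2: repeating roots.}
Let $P_\ell$ consist of $40$ copies of $R_\ell$ and $\lceil1601\mu_\ell\rceil$ copies of any one point of $Y_\ell$. Then $|P_\ell|\le2200\mu_\ell$. For each $y\in Y_\ell$, some shift $\sigma$ satisfies
\begin{equation}\label{eq:good}
\sum_{r\in P_\ell}\kappa_\sigma(y,r)\ge\min\{H,\ \Lambda_\ell(\emptyset)+\Gamma_\ell\}.
\end{equation}
This is clear if $\kappa^*(y,r')=H$ for some $r'\in R_\ell$. Otherwise, by \eqref{eq:kappa}, the last term of \eqref{eq:local} is at most
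\[
20\sum_{r'\in R_\ell}\kappa^*(y,r')\le40\max_\sigma\sum_{r'\in R_\ell}\kappa_\sigma(y,r'),
\]
and each of the $\lceil1601\mu_\ell\rceil$ further roots contributes at least $1$. Fix a shift for which \eqref{eq:good} holds for at least half of the agents in $A$, and call these agents \emph{good}.

\emph{Step 3: bounding total cost and load.}
The sum $\sum_{j\ge1}(j+1)\theta^{|j-\Delta|}$ equals $8\theta^{|\Delta|}$ for $\Delta\le0$. For $\Delta\ge1$ it is at most
\[
\sum_{u\in\Z}(\Delta+1+|u|)\theta^{|u|}=5(\Delta+1)+12\le22\Delta.
\]
Also, each $r\in R$ has $\ell(r)\ge2$, so $\ell(r)\le4\log(1/r)$. Let $C=2\cdot10^5$. Using $|P_k|\le2200\mu_k$ and exchanging the order of summation, we get
\begin{equation}\label{eq:totals}
\sum_k(k+1)|P_k|\le2200\cdot22\sum_{r\in R}\ell(r)\le CW_R,\qquad\sum_{k>\ell}(k-\ell+1)|P_k|\le C\,\Gamma_\ell.
\end{equation}

\emph{Step 4: discarding bands.}
Call band $\ell$ \emph{heavy} if $P_\ell$ costs more than $W_R/2$. By \eqref{eq:totals}, at most $2C$ bands are heavy. Success probabilities within a band differ by a factor of at most $3/2$. So by Lemma~\ref{lem:uniform}, each band holds at most $3U/(2\tau)$ agents of $A$. Hence at least $|A|/2-3CU/\tau$ good agents lie in bands that are not heavy.

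Keep each band that is not heavy independently with probability $1/(4C)$. Let $P$ be the union of the multisets $P_\ell$ of the kept bands. Condition on band $\ell$ being kept. By \eqref{eq:totals} and Markov's inequality, the other kept bands cost more than $W_R/2$ with probability at most $1/2$. Likewise, they add more than $\Gamma_\ell$ to the load on band $\ell$ with probability at most $1/4$. If neither event occurs, then $P$ is a plan, and by \eqref{eq:good} it covers all good agents of band $\ell$. Taking expectations, and counting zero when $P$ is not a plan, gives
\[
\nu(a,\tau)\ge\frac1{16C}\Big(\frac{|A|}2-\frac{3CU}\tau\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm tries every $a=8n^2y_i$ with $q_i\le1/(4n)$, and every $\tau=2^jU/n$ with $0\le j\le\lfloor\log n\rfloor$. It skips pairs with $W<0$ or with no eligible agent, and runs Lemma~\ref{lem:dp} on the rest. It returns the best of these solutions and an optimal uniform contract. This takes polynomial time. The resulting utility $u$ satisfies $u\ge U$, and $u\ge\tau\,\nu(a,\tau)/4$ for every pair that is not skipped.

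Apply Lemma~\ref{lem:roots} to a solution attaining $\OPTX$. If $A=\emptyset$, we are done. Otherwise the algorithm tries the value $a$ given by that lemma, and (ii) implies $W\ge0$. Surpluses in $A$ lie in $[U/n,U]$, so the sets $A_\tau=\{i\in A:\tau\le s_i<2\tau\}$ partition $A$. The agents of $A_\tau$ are eligible for $(a,\tau)$, so Lemma~\ref{lem:round} gives $\tau|A_\tau|=O(u)$. Therefore
\[
\OPTX\le\sum_\tau2\tau|A_\tau|+O(\log n)\,U=O(\log n)\cdot u.\qedhere
\]
\end{proof}

\section{Optimal Contracts Without Limited Liability}\label{sec:noLL}

We now allow every $\bw\in\R^n$. Let $\Phi_S(z)=\prod_{i\in S}(1-q_i+q_iz)$, and let $L$ be the linear functional with $L(z^{j-1})=v_j$ for $j\in[n]$. Then $\fee_i(S)=q_iL(\Phi_{S-i})$.

\subsection{Best Equilibria}

A short extension of \cite[Theorem~5.3]{BDLPR26} shows that the hardness in Theorem~\ref{thm:hard} is due to limited liability. Group the agents by success probability, and let $s_{X,k}$ be the $k$-th largest surplus in group $X$.

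\begin{proposition}\label{prop:noLL}
Without limited liability, the optimal utility is $\sum_X\max_k(k\,s_{X,k})^+$. An optimal contract and equilibrium can be computed in polynomial time.
\end{proposition}
\begin{proof}
Workers in the same group have the same fee, so \eqref{eq:in} gives the upper bound. Conversely, form $S$ by taking from each group with a positive maximum its top $k$ agents, for a maximizing $k$. Consider $\Phi_S$ together with one polynomial $\Phi_{S-i}$, $i\in S$, for each group represented in $S$. These are linearly independent: dividing by $\Phi_S$ gives a constant and simple fractions with distinct poles. So by solving a linear system we can set the workers' fees in each group to $s_{X,k}$ and, if $S\ne[n]$, set $L(\Phi_S)=1$. The last condition gives \eqref{eq:out}.
\end{proof}

\subsection{Worst Equilibria}

Raising the optimal uniform payment slightly makes every agent's choice strictly dominant. Since $U\ge\SW/n$, the principal can therefore secure arbitrarily close to $\SW/n$ in every equilibrium. In the worst case, no anonymous contract does much better.

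\begin{theorem}[Negative Result for Worst Equilibria]\label{thm:robust}
For all $n\ge2$ and $\delta\in(0,1)$, there is an instance with distinct success probabilities and $\OPT=\SW$ on which every $\bw\in\R^n$ has an equilibrium $S$ with
\[
u_p(S,\bw)\le\frac{1+\delta}{\lfloor n/2\rfloor}\cdot\SW.
\]
\end{theorem}
\begin{proof}
Number the agents $0,\dots,m$, where $m=n-1$. Let $q_i=\eps^{i+1}$ for a small $\eps\le1/2$, and let $\eta=\delta/(2n)$. In units of a small $\xi>0$, the surpluses are
\[
s_0=-n,\qquad s_i=1\ \text{ for odd }i,\qquad s_i=\eta\ \text{ for even }i\ge2.
\]
Scaling $\bv$ and all surpluses by the same positive factor preserves equilibria. So if $\xi$ is small enough given $\eps$, the costs are nonnegative, and a rescaled contract from Proposition~\ref{prop:noLL} extracts $\SW$ with $v_j\le1$ for all $j$. Thus $\OPT=\SW$.

From now on we also measure $\bv$ in units of $\xi$. Then $\SW\ge\lfloor n/2\rfloor$, and it suffices to find an equilibrium with utility at most $1+n\eta+o(1)$. Here $o(1)$ and $O(1)$ refer to $\eps\to0$ with $n$ and $\eta$ fixed, uniformly in $\bw$.

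\emph{A potential.}
Let $F(S)=\E[\sum_{j\le N_S}v_j]$. Then $\fee_i(S)=F(S+i)-F(S-i)$. Hence a maximizer $S^*$ of $\sum_{i\in S}s_i-F(S)$ is an equilibrium. We may assume $u_p(S^*,\bw)>0$. Then $0\notin S^*$, and the workers' fees in $S^*$ lie in $[-n,1]$. For every $S$,
\[
\frac{\Phi_S(z)-1}{z-1}=\sum_{i\in S}\frac{q_i\,\Phi_{S-i}(z)}{\prod_{k\in S-i}(1-q_k/q_i)},
\]
because both sides have degree below $|S|$ and agree at the points $z=1-1/q_i$, $i\in S$. Applying $L$ to the left side gives $F(S)$. Each factor $1-q_k/q_i$ has absolute value at least $1/2$, so $|F(S^*)|\le n^22^n$. By the choice of $S^*$, it follows that $F(S)\ge-K$ for all $S$, where $K=2n+n^22^n$.

\emph{Near monotonicity.}
For $A\subseteq[m]$ and $i\in[m]\setminus A$,
\[
F(A+i)-F(A)=\eps^i\big(F(A+0)-F(A)\big)\ge-\eps\,(K+F(A)).
\]
Hence $K+F(A')\ge(1-\eps)^n(K+F(A))$ whenever $A\subseteq A'\subseteq[m]$. Let $k\in\{1,\dots,m+1\}$ be least such that $T=\{k,\dots,m\}$ has $F(T)\le3$. Then $F=O(1)$ on all subsets of $T$, and
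\begin{equation}\label{eq:nonneg}
\fee_i(A)\ge-o(1)\qquad\text{for all }i\in A\subseteq T.
\end{equation}

\emph{Fees on subsets of $T$.}
Write $\fee_i=\fee_i(T)$. Let $A\subsetneq T$ and $j=\min(T\setminus A)$. Each $i\in A$ with $i>j$ has
\[
\fee_i(A)=\eps^{i-j}\big(F(A-i+j)-F(A-i)\big)=o(1).
\]
Deleting these agents one at a time shows that, up to $o(1)$, the value $F(A)$ depends only on $j$. So $F(A)=F(T-j)+o(1)=F(T)-\fee_j+o(1)$. Consequently, for $i\in A$,
\begin{equation}\label{eq:subsets}
\fee_i(A)=\begin{cases}\fee_i-\fee_j+o(1)&\text{if }i<j,\\ o(1)&\text{if }i>j.\end{cases}
\end{equation}
Taking $A=T-j$ and using \eqref{eq:nonneg}, we get $\fee_j\le\fee_i+o(1)$ for all $i<j$ in $T$.

Let $T'$ be an initial segment of $T$ on which $\fee_i\le s_i$. One of $k$ and $k+1$ is even, so every $i\in T'$ other than $k$ has $\fee_i\le\eta+o(1)$. Thus
\begin{equation}\label{eq:segment}
\sum_{i\in T'}\fee_i^+\le1+n\eta+o(1).
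\end{equation}

\emph{Case 1: some $j\in T$ has $\fee_j>s_j$.}
Take the least such $j$. We claim that $T-j$ is an equilibrium. Agent $j$ stays out. Each $i<k$ faces a fee of at least $\fee_j/\eps\ge\eta/\eps\ge1$, and stays out too. By \eqref{eq:subsets}, workers $i<j$ have fee at most $s_i-\eta+o(1)$, and workers $i>j$ have fee $o(1)\le s_i$. This proves the claim. By \eqref{eq:subsets} and \eqref{eq:segment}, the utility is at most $1+n\eta+o(1)$.

\emph{Case 2: $\fee_i\le s_i$ for all $i\in T$.}
By \eqref{eq:nonneg}--\eqref{eq:segment}, every subset of $T$ has utility at most $1+n\eta+o(1)$. It remains to find an equilibrium among them. If $k=1$, then $S^*$ is one. Let $k\ge2$. Either $T=\emptyset$ or $F(T)=\fee_k+F(\emptyset)+o(1)$, so $F(T)\le1+o(1)$. By the minimality of $k$, agent $k-1$ faces a fee above $3-F(T)\ge1$. Agents of smaller index face larger fees. So $T$ is an equilibrium.
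\end{proof}

\appendix

\section{Omitted Content From Section~\ref{sec:LL}: Lower Bounds}\label{app}

\subsection{Proof of Proposition~\ref{prop:sqrt}}

Let $n=k^2$, and let $\eps\to0$ with $k$ fixed. For each $\ell\in[k]$ there are $k$ agents with odds $r_\ell=\eps^{k+\ell}$. Every agent has surplus $s=2^{-k-1}\prod_\ell r_\ell$. The polynomial $p(y)=s\,(1-\prod_\ell(1-y/r_\ell))$ has coefficients in $[-1/2,1/2]$, and $p(r_\ell)=s$. So Lemma~\ref{lem:realize} with $S=[n]$ gives $\OPT=k^2s$.

Now let $\bw\in[0,1]^n$, so that $\bv\in[0,1]^n$, and let $S$ be an equilibrium. Then $v_j\Pr[N_S=j]\le u_p(S,\bw)\le ns$ for all $j\ge1$. Consider a worker $i$ who is not among the $3k$ workers of largest odds. At least $2k$ workers have odds at least $y_i/\eps$.

Let $X\subseteq S$ contain $i$ and have size at most $2k$. One of those $2k$ workers is missing from $X$. Exchanging him for $i$ multiplies the probability of being the set of successes by at least $1/\eps$. So $X$ has probability at most $\eps\Pr[N_S=|X|]$. Summing over $X$,
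\[
\fee_i(S)\le2^n\eps\,ns+\Pr[N_S>2k]\le2^n\eps\,ns+2^n\eps^{(k+1)(2k+1)}=o(s),
\]
because $s=\Theta(\eps^{k^2+k(k+1)/2})$. Hence $u_p(S,\bw)\le3ks+o(s)\le4\,\OPT/k$. \qed

\subsection{Proof of Proposition~\ref{prop:tight}}

Let $k=n-1$ in (a) and $k=n$ in (b). Agents $i\in[k]$ have $c_i=1/2$ and $q_i=1/2+\xi/i$, where $\xi\to0$ with $n$ and $b$ fixed. In (a), agent $n$ has $q_n=1/2$ and $s_n=-\xi h_k$.

Consider the contract with $w_k=1/(2\prod_{i\le k}q_i)$ and all other payments zero. When $[k]$ works, it pays each worker exactly his cost in expectation. So $\OPTX=\xi h_k$ in (a), and $\OPT=\xi h_k$ in (b).

Now take $\bw\ge0$ in (a), or $\bw\in[0,b]^n$ in (b), and an equilibrium $S$ with positive utility. Let $m=|S|$. If $m=1$, the utility is at most $\xi$, so assume $m\ge2$. In (a), positive utility forces $n\notin S$, so \eqref{eq:out} gives $\E[w_{1+N_S}]\le1+2\xi h_k$. In particular $w_1,\dots,w_{m+1}=O(1)$. In both cases, then, replacing each $q_i$ by $1/2$ changes the expectations below by $o(1)$.

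Let $X\sim\mathrm{Bin}(m-2,1/2)$ and $\alpha_t=\E[w_{t+X}]$. Let $j=\max S\ge m$. Condition \eqref{eq:in} for agent $j$ gives $\fee_j(S)\le\xi/m$, and hence $\alpha_1+\alpha_2\ge2-o(1)$. For $i\in S-j$,
\[
\fee_i(S)-\fee_j(S)=(q_i-q_j)\,\E\big[v_{1+N_{S-i-j}}\big]=(q_i-q_j)(1-\alpha_1+o(1)).
\]
Since $0\le q_i-q_j\le\xi/i$, summing over $i$ yields
\begin{equation}\label{eq:tight}
u_p(S,\bw)\le\xi\big(1+h_{m-1}(1-\alpha_1)^++o(1)\big).
\end{equation}

(a) The constraint of agent $n$ reads $\alpha_1+2\alpha_2+\alpha_3\le4+o(1)$. With $\alpha_1+\alpha_2\ge2-o(1)$, this gives $\alpha_3\le\alpha_1+o(1)$. For $0\le x\le m-2$,
\[
\frac{\Pr[X=x-1]+\Pr[X=x+1]}{\Pr[X=x]}=\frac{m-1}{m-1-x}+\frac{m-1}{x+1}-2\ge2\Big(1-\frac2m\Big).
\]
As $\bw\ge0$, it follows that $\alpha_1+\alpha_3\ge2(1-2/m)\alpha_2$. Hence $\alpha_1\ge(1-2/m)(2-\alpha_1)-o(1)$, that is, $1-\alpha_1\le1/(m-1)+o(1)$. By \eqref{eq:tight}, $\OPT\le(2+o(1))\xi\le3\xi$.

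(b) The total variation distance between $X$ and $X+1$ is $\max_x\Pr[X=x]\le1/\sqrt{m-1}$. So $\alpha_2-\alpha_1\le b/\sqrt{m-1}$, and $1-\alpha_1\le b/(2\sqrt{m-1})+o(1)$. Since $h_{m-1}\le2\sqrt{m-1}$, inequality \eqref{eq:tight} gives $u_p(S,\bw)\le(b+1+o(1))\xi\le(b+2)\xi$. \qed

\end{document}
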